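\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=2.5cm, right=2.5cm, top=3cm, bottom=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[theo]{Notation}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\def\G{\mathrm{G}}
\def\K{\mathrm{K}}
\def\HH{\mathrm{H}}
\def\U{\mathrm{U}}
\def\OO{\mathrm{O}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\Sym{\mathrm{S}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\W{\mathscr{W}}
\def\D{\mathscr{D}}
\def\reg{\mathrm{reg}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
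\DeclareMathOperator{\CT}{CT}

\title[Characters of theta lifts via residues]{Characters of theta lifts from compact groups via the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\G,\G')$ be an irreducible dual pair with $\G$ compact and $\rk(\G)\leq\rk(\G')$, and let $\Pi\leftrightarrow\Pi'$ be in Howe's correspondence. We give a short proof of Merino's formula for the character of $\Pi'$ on the compact Cartan subgroup, by taking residues of the character of the Fock space. The proof determines the constant in closed form and shows that the terms of Merino's outer sum are all equal. For the odd orthogonal groups, it supplies a factor which is missing from the original statement.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent The model for all character formulas is the one of Weyl. On a maximal torus of a compact connected Lie group with Weyl group $\W$, the irreducible character $\Theta_\nu$ of highest weight $\nu$ satisfies
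\begin{equation}\label{Weyl}
\Delta(z)\,\Theta_\nu(z)=\sum_{w\in\W}\sgn(w)\,z^{w(\nu+\rho)},\qquad \Delta(z)=\prod_{\alpha>0}\bigl(z^{\frac{\alpha}{2}}-z^{-\frac{\alpha}{2}}\bigr),\qquad \rho=\frac12\sum_{\alpha>0}\alpha .
\end{equation}
For an irreducible unitary representation $\Pi'$ of a real reductive group, the character is the distribution $\Psi\mapsto\tr\Pi'(\Psi)$. Harish-Chandra \cite{HC} showed that on the regular set it is given by a conjugation-invariant analytic function $\Theta_{\Pi'}$. For unitary highest weight modules, a formula was obtained by Enright \cite{Enr} from Lie algebra cohomology.

\medskip

\noindent In \cite{Mer1}, Merino found formulas of another shape when $\Pi'$ is the theta lift of a representation $\Pi$ of a compact group. His main result \cite[Theorem~5.11]{Mer1} concerns the pair $(\G,\G')=(\U(n,\C),\U(p,q,\C))$ with $n\leq p+q$. It says that, up to a constant, on the regular points of the compact Cartan subgroup,
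\begin{equation}\label{Merino}
\Theta_{\Pi'}(h)=\sum_{\eta\in\W(\G,\fh,m)/\W(\G,\fh)_m}\ \sum_{\sigma\in\W(\K',\fh')}\frac{\sgn(\eta)\pr_m(\sigma h)^{-\eta^{-1}\mu'}}{\prod\limits_{\alpha>0,\ \alpha|_{\fh'(m)}\neq0}\bigl((\sigma h)^{\frac{\alpha}{2}}-(\sigma h)^{-\frac{\alpha}{2}}\bigr)} .
\end{equation}
The notation is explained in Sections \ref{SecFock} and \ref{SecU}. His proof combines Przebinda's description of $\Theta_{\Pi'}$ through the Cayley transform, the computation of the intertwining distribution by McKee, Pasquale and Przebinda (see \cite{MPP}), and the Rossmann--Duflo--Vergne formula for Fourier transforms of coadjoint orbits.

\medskip

\noindent The proof given here uses none of these results. It needs only the Fock model of the correspondence, formula \eqref{Weyl}, and the existence of the function $\Theta_{\Pi'}$. By \eqref{Weyl}, the generating series of the weights of $\Pi'$ is a coefficient of $\Delta(z)F(z_1)\cdots F(z_n)$, where $F$ is an explicit function of one variable with simple poles at the coordinates of $h$. The residue theorem turns this coefficient into the inner sum of \eqref{Merino}. Thus each $\eta$ gives the character by itself, with an explicit constant.

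\medskip

\noindent The closest earlier work is Merino's second paper \cite{Mer2}. There, Howe's oscillator semigroup is used to write $\Theta_{\Pi'}$ as a limit of integrals over the compact group. For unitary pairs these become contour integrals, which are made explicit in low dimensions. The integral of our Lemma \ref{LemMolien} is essentially the same one. It is also the Molien--Weyl integral of invariant theory, whose evaluation by residues is a standard technique (see for instance \cite{BHH}), and for the module of invariants it appears in the work of Conrey, Farmer and Zirnbauer \cite{CFZ}. Gorelik, Kac, M\"oseneder Frajria and Papi \cite{GKMP} likewise multiply the character of the Fock space by Weyl denominators. They expand the product using denominator identities for Lie superalgebras, and recover the correspondence and results of Enright. Finally, the passage from weights to the distribution character follows an idea of Harish-Chandra \cite{HC}; we prove the case that we need. Our contribution is to observe that these classical tools, with the side of the contour chosen separately for each variable, give \eqref{Merino} and its analogues in every rank, without the semigroup or the superalgebra identities.

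\medskip

\noindent Section \ref{SecFock} recalls the Fock model. Section \ref{SecHC} relates the weights of $\Pi'$ to $\Theta_{\Pi'}$, and Section \ref{SecRes} contains the residue computation. Formula \eqref{Merino} is proved in Section \ref{SecU} (Theorem \ref{ThmU}). The same computation handles $\G=\OO(2n,\R)$ and $\U(n,\mathbb{H})$ in Section \ref{SecEven}, and $\G=\OO(2n+1,\R)$ in Section \ref{SecOdd}. In this last case the formula of \cite{Mer1} has to be corrected when $\rk(\G)<\rk(\G')$. The appendix compares our statements with those of \cite{Mer1}, which we always quote in its version of January 2019. As in that paper, we assume $\rk(\G)\leq\rk(\G')$.

\section{The Fock model and Howe's correspondence}\label{SecFock}

\noindent Let $(\G,\G')$ be one of the dual pairs in $\Sp(W)$ listed below, and let $\K'$ be the maximal compact subgroup of $\G'$. The last column defines a unitary $\G\times\K'$-module $E$.
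\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\G&\G'&\K'&E\\ \hline
\U(n,\C)&\U(p,q,\C)&\U(p,\C)\times\U(q,\C)&\bigl((\C^n)^*\otimes\C^p\bigr)\oplus\bigl(\C^n\otimes(\C^q)^*\bigr)\\
\OO(2n,\R)&\Sp(2m,\R)&\U(m,\C)&\C^{2n}\otimes(\C^m)^*\\
\OO(2n+1,\R)&\Sp(2m,\R)&\U(m,\C)&\C^{2n+1}\otimes(\C^m)^*\\
\U(n,\mathbb{H})&\OO^*(m,\mathbb{H})&\U(m,\C)&\C^{2n}\otimes(\C^m)^*
\end{array}
\]
A tilde denotes the preimage in the metaplectic group, and $\omega$ is the Weil representation. We use two classical facts \cite{KV,Howe}.
\begin{enumerate}
\item[(a)] The space $W$ can be identified with $E$ so that the space of $\omega$ is the Hilbert sum of the symmetric powers $\Sym^d(E)$, $d\geq0$, and $\tilde u\in\widetilde{\U(E)}$ acts on $\Sym^d(E)$ by $\xi(\tilde u)\Sym^d(u)$. Here $\xi$ is the character with $\xi(\tilde u)^2=\det_E(u)$.
\item[(b)] Under $\tilde\G\times\tilde\G'$, the representation $\omega$ is a Hilbert sum $\bigoplus\Pi\otimes\Pi'$, where the $\Pi$ are irreducible and pairwise inequivalent, and the $\Pi'$ are irreducible and unitary.
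\end{enumerate}
Of the two mutually dual Weil representations, we have chosen the one which gives the weights listed in \cite{Mer1}. Fix $\Pi\leftrightarrow\Pi'$ and write $\Pi=\xi\otimes\pi$, with $\pi$ a representation of $\G$. Then
\begin{equation}\label{Ktypes}
\Pi'|_{\tilde\K'}=\bigoplus_{d\geq0}\ \xi\otimes\Hom_{\G}\bigl(\pi,\Sym^d(E)\bigr).
\end{equation}

\begin{nota}
Let $\HH\subseteq\G$ and $\HH'\subseteq\K'$ be the standard maximal tori, with coordinates $z=(z_1,\dots,z_n)$ and $h=(h_1,h_2,\dots)$. Their Lie algebras are $\fh_0,\fh'_0$, with complexifications $\fh,\fh'$. The positive roots are those of the form $e_i\pm e_j$ $(i<j)$, $e_i$ or $2e_i$.

The group $\W(\G,\fh)$ of automorphisms of $\fh$ induced by $\G$ consists of the permutations if $\G=\U(n,\C)$, and of the signed permutations otherwise. It acts on the Weyl denominator $\Delta$ of $\G$ by a character $\sgn$. The group $\W(\K',\fh')$ is $\mathscr S_p\times\mathscr S_q$ or $\mathscr S_m$, and $(\sigma h)_a=h_{\sigma(a)}$. Let $\nu$ be the highest weight of $\Pi$ (with $\nu_n\geq0$ if $\G=\OO(2n,\R)$), and put
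\[
\mu=\nu+\rho,\qquad \mu'=(\mu_n,\dots,\mu_1).
\]

Points of the tori and of their complexifications always come with a logarithm. Thus a function of $h=\exp(x)$ is a function of $x\in\fh'$, and we write
\[
h^\gamma=e^{\gamma(x)},\qquad [h^\gamma]=h^{\frac{\gamma}{2}}-h^{-\frac{\gamma}{2}}.
\]
It suffices to compute $\Theta_{\Pi'}$ on $\exp(\fh'_0)\subseteq\tilde\HH'$. Indeed, $\tilde\HH'$ is generated by this subgroup and by the non-trivial element over $1\in\Sp(W)$, which acts by $-1$.
\end{nota}

\noindent Let $\D\subseteq\fh'$ be the open set on which all eigenvalues of $h$ on $E$ have modulus less than $1$. On $\D$, and for $|z_1|=\dots=|z_n|=1$, the sum of all weights of $\omega$ is an absolutely convergent product of geometric series:
\begin{equation}\label{Omega}
\Omega(z,h)=\sum_{d\geq0}\tr\bigl(\omega(zh)|_{\Sym^d(E)}\bigr)=\prod_u\frac{u^{\frac12}}{1-u}=\prod_u\frac{1}{[u^{-1}]},
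\end{equation}
where $u$ runs over the eigenvalues of $zh$ on $E$. Choose an orthonormal basis $(v_i)$ of the space of $\Pi'$ such that $v_i$ has weight $\gamma_i\in\fh'^*$ and degree $d_i$ in \eqref{Ktypes}. The series
\[
\chi_{\Pi'}(h)=\sum_i h^{\gamma_i}
\]
is a subseries of $\Omega(1,h)$, so it converges absolutely on $\D$. It is positive at the points of $\D\cap i\fh'_0$.

Let $\G^0$ be the identity component of $\G$, and let $\pi^0\subseteq\pi$ be the irreducible $\G^0$-module generated by the highest weight vector. We denote by $\chi_\nu$ the series obtained in the same way with $\Hom_{\G^0}(\pi^0,\cdot)$ in place of $\Hom_\G(\pi,\cdot)$. If $\G$ is connected, then $\chi_\nu=\chi_{\Pi'}$. We write $\CT$ for the constant term in $z$, that is, the mean value over $|z_1|=\dots=|z_n|=1$.

\begin{lemme}\label{LemMolien}
Let $\eta\in\W(\G,\fh)$ and $\lambda=\eta^{-1}\mu'$. Then $z^{-\lambda}\Delta(z)\Omega(z,h)$ involves only integral powers of the $z_j$, and on $\D$ we have
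\[
\chi_\nu(h)=(-1)^{\frac{n(n-1)}{2}}\sgn(\eta)\,\CT\bigl(z^{-\lambda}\Delta(z)\Omega(z,h)\bigr).
\]
\end{lemme}

\begin{proof}
Let $V$ be a finite-dimensional $\tilde\G$-module. By \eqref{Weyl}, the multiplicity of the highest weight $\nu$ in $V$ is the coefficient of $z^\mu$ in $\Delta(z)\tr_V(z)$. This product transforms by $\sgn$ under $\W(\G,\fh)$, and $\lambda$ is the image of $\mu$ by an element of sign $(-1)^{n(n-1)/2}\sgn(\eta)$. Applying this to each $\fh'$-weight space of each $\Sym^d(E)$ and summing gives the formula. In particular $z^\lambda$ occurs in $\Delta\Omega$. All exponents of $z$ in $\Delta\Omega$ are congruent modulo $\Z^n$, whence the first assertion.
\end{proof}

\section{From the weights to the distribution character}\label{SecHC}

\begin{prop}\label{PropHC}
Let $x\in\fh'_0$ be such that $\exp(x)$ is regular. Let $R$ be a continuous function on an open neighbourhood $\mathscr U$ of $x$ in $\fh'$, equal to $\chi_{\Pi'}$ on $\mathscr U\cap\D$. Then $\Theta_{\Pi'}(\exp(x))=R(x)$.
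\end{prop}

\begin{proof}
Shrink $\mathscr U$ so that $\exp(\mathscr U\cap\fh'_0)$ consists of regular elements. For $\varphi\in\mathscr C_c^\infty(\mathscr U\cap\fh'_0)$, put
\[
A=\int_{\fh'_0}\varphi(y)\,\Pi'(\exp(y))\,dy,\qquad\text{so that}\qquad Av_i=c_iv_i,\quad c_i=\int_{\fh'_0}\varphi(y)e^{\gamma_i(y)}dy .
\]
Let $x_0\in i\fh'_0$ be the element which acts on $E$ as the identity. Then $\gamma_i(x_0)=d_i+\frac12\dim E$, and integration by parts gives $c_i=O((1+d_i)^{-k})$ for every $k$. Since $\dim\Sym^d(E)$ grows polynomially in $d$, the operator $A$ is of trace class. As $y-rx_0\in\D$ for $r>0$, we get
\begin{equation}\label{TraceA}
\tr A=\lim_{r\to0^+}\sum_i e^{-r\gamma_i(x_0)}c_i=\lim_{r\to0^+}\int_{\fh'_0}\varphi(y)R(y-rx_0)\,dy=\int_{\fh'_0}\varphi(y)R(y)\,dy .
\end{equation}

Now take $a\in\mathscr C_c^\infty(\tilde\G')$ of integral $1$. The map $(g,y)\mapsto g\exp(y)g^{-1}$ is a submersion from $\tilde\G'\times(\mathscr U\cap\fh'_0)$ to $\tilde\G'^{\reg}$, because $\Ad(\exp(y))-1$ is invertible on $\fg'/\fh'$. Hence the image of the measure $a(g)\varphi(y)\,dg\,dy$ has a density $\Psi\in\mathscr C_c^\infty(\tilde\G'^{\reg})$, and
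\[
\Pi'(\Psi)=\int_{\tilde\G'}a(g)\,\Pi'(g)A\,\Pi'(g)^{-1}dg .
\]
The conjugates of $A$ all have the same trace norm, so we may take the trace under the integral. By the invariance of $\Theta_{\Pi'}$,
\[
\tr A=\tr\Pi'(\Psi)=\int_{\tilde\G'}\Psi(g)\Theta_{\Pi'}(g)\,dg=\int_{\fh'_0}\varphi(y)\,\Theta_{\Pi'}(\exp(y))\,dy .
\]
Since $\varphi$ is arbitrary, comparison with \eqref{TraceA} proves the proposition.
\end{proof}

\section{A residue formula}\label{SecRes}

\noindent Let $N=p+q$, and let $t_1,\dots,t_N$ be distinct non-zero complex numbers with $|t_a|<1$ for $a\leq p$ and $|t_a|>1$ for $a>p$. Put
\[
F(\zeta)=\prod_{a=1}^N\frac{1}{[\zeta/t_a]}=\zeta^{\frac N2}\prod_{a=1}^N\frac{t_a^{1/2}}{\zeta-t_a},\qquad D_a=\prod_{b\neq a}[t_a/t_b],\qquad \delta=\frac N2-\rho_1 .
\]
Here $\rho_1=\max_j|\rho_j|$ is the first coordinate of $\rho$. In the order of the table, it equals $\frac{n-1}{2}$, $n-1$, $n-\frac12$ and $n$.

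\begin{prop}\label{PropRes}
Let $\lambda\in\R^n$ be such that $z^{-\lambda}\Delta(z)F(z_1)\cdots F(z_n)$ involves only integral powers of the $z_j$. Suppose that, for some $0\leq s\leq n$,
\begin{equation}\label{Ineq}
\lambda_j<\delta\quad(j\leq s),\qquad\qquad\lambda_j>-\delta\quad(j>s).
\end{equation}
Then
\begin{equation}\label{Res}
\CT\bigl(z^{-\lambda}\Delta(z)F(z_1)\cdots F(z_n)\bigr)=(-1)^{n-s}\sum_{\mathbf a}\frac{t_{\mathbf a}^{-\lambda}\,\Delta(t_{\mathbf a})}{D_{a_1}\cdots D_{a_n}},
\end{equation}
where $\mathbf a$ runs over the $n$-tuples of distinct indices with $a_1,\dots,a_s\leq p<a_{s+1},\dots,a_n$, and $t_{\mathbf a}=(t_{a_1},\dots,t_{a_n})$.
\end{prop}

\begin{proof}
For $k\in\frac N2+\Z$, the rational differential $\zeta^kF(\zeta)\,d\zeta/\zeta$ has residue $t_a^k/D_a$ at $t_a$. It has no pole at $0$ if $k>-\frac N2$, and no pole at $\infty$ if $k<\frac N2$. Summing the residues inside or outside the unit circle, we obtain
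\[
\CT(\zeta^kF)=\sum_{a\leq p}\frac{t_a^k}{D_a}\quad\Bigl(k>-\frac N2\Bigr),\qquad\qquad\CT(\zeta^kF)=-\sum_{a>p}\frac{t_a^k}{D_a}\quad\Bigl(k<\frac N2\Bigr).
\]
By \eqref{Weyl} with $\nu=0$, we have $z^{-\lambda}\Delta(z)=\sum_w\sgn(w)z^{w\rho-\lambda}$. In each of these monomials, the exponent of $z_j$ lies between $-\lambda_j-\rho_1$ and $-\lambda_j+\rho_1$. By \eqref{Ineq}, the first formula applies to $z_1,\dots,z_s$ and the second to $z_{s+1},\dots,z_n$. Summing over the monomials gives \eqref{Res} with repeated indices allowed, and $\Delta(t_{\mathbf a})=0$ when two indices coincide.
\end{proof}

\section{The dual pair $(\G=\U(n,\C),\G'=\U(p,q,\C))$, $n\leq p+q$}\label{SecU}

\noindent Here $N=p+q$ and $\delta=\frac12(p+q-n+1)>0$. The sequence $\mu'$ is increasing. Following \cite{Mer1}, we set
\[
m_{\min}=\#\{j:\mu'_j\leq-\delta\},\qquad m_{\max}=\#\{j:\mu'_j<\delta\},
\]
and we fix an integer $m$ with $m_{\min}\leq m\leq m_{\max}$. Let $\W(\G,\fh)_m=\mathscr S_m\times\mathscr S_{n-m}$ and
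\begin{equation}\label{Wm}
\W(\G,\fh,m)=\bigl\{\eta\in\mathscr S_n:\ \{1,\dots,m_{\min}\}\subseteq\eta\{1,\dots,m\}\subseteq\{1,\dots,m_{\max}\}\bigr\}.
\end{equation}
Since $(\eta^{-1}\mu')_j=\mu'_{\eta(j)}$, these are exactly the $\eta$ for which $\lambda=\eta^{-1}\mu'$ satisfies \eqref{Ineq} with $s=m$.

Let $I=(1,\dots,m,\ N-n+m+1,\dots,N)$ be the tuple formed by the first $m$ and the last $n-m$ indices. Let $\fh'(m)\subseteq\fh'$ be the corresponding coordinate subspace, and put
\[
\pr_m(h)=(h_a)_{a\in I},\qquad\Delta'_m(h)=\prod_{\alpha>0,\ \alpha|_{\fh'(m)}\neq0}[h^\alpha]=\prod_{\substack{a<b\\ a\in I\text{ or }b\in I}}[h_a/h_b].
\]

\begin{theo}\label{ThmU}
We have $m\leq p$ and $n-m\leq q$. For every $\eta\in\W(\G,\fh,m)$ and every regular $h\in\exp(\fh'_0)$,
\begin{equation}\label{FormulaU}
\Theta_{\Pi'}(h)=C_m\sum_{\sigma\in\W(\K',\fh')}\frac{\sgn(\eta)\pr_m(\sigma h)^{-\eta^{-1}\mu'}}{\Delta'_m(\sigma h)},\qquad C_m=\frac{(-1)^{nq+(n-m)(N-n+1)}}{(p-m)!\,(q-n+m)!}.
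\end{equation}
Consequently, $\Theta_{\Pi'}(h)$ is the right-hand side of \eqref{Merino} multiplied by $C_m\big/\binom{m_{\max}-m_{\min}}{m-m_{\min}}$.
\end{theo}

\begin{proof}
We first work at a point of $\D$ where the $h_a$ are distinct, and we take $t_a=h_a$. The eigenvalues of $zh$ on $E$ are $h_a/z_j$ for $a\leq p$ and $z_j/h_a$ for $a>p$. So \eqref{Omega} reads
\[
\Omega(z,h)=(-1)^{nq}F(z_1)\cdots F(z_n).
\]
Lemma \ref{LemMolien} and Proposition \ref{PropRes}, with $\lambda=\eta^{-1}\mu'$ and $s=m$, give
\begin{equation}\label{Tuples}
\chi_{\Pi'}(h)=(-1)^{\frac{n(n-1)}{2}+nq+n-m}\sgn(\eta)\sum_{\mathbf a}\frac{h_{\mathbf a}^{-\lambda}\,\Delta(h_{\mathbf a})}{D_{a_1}\cdots D_{a_n}} .
\end{equation}
The left-hand side is positive on $\D\cap i\fh'_0$, so the sum is not empty. This means that $m\leq p$ and $n-m\leq q$.

The group $\W(\K',\fh')=\mathscr S_p\times\mathscr S_q$ permutes the tuples $\mathbf a$ transitively, with stabilizers of order $(p-m)!\,(q-n+m)!$. The term of index $\sigma(I)$ is the term of index $I$ evaluated at $\sigma h$. It remains to note that
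\begin{equation}\label{Denominator}
\prod_{a\in I}D_a=(-1)^{\frac{n(n-1)}{2}+(n-m)(N-n)}\,\Delta(\pr_m(h))\,\Delta'_m(h).
\end{equation}
Indeed, a pair $a<b$ contributes $-[h_a/h_b]^2$ to the left-hand side if both indices are in $I$, it contributes $[h_a/h_b]$ if only $a$ is in $I$, and $-[h_a/h_b]$ if only $b$ is in $I$. There are $\frac{n(n-1)}2$ pairs of the first kind and $(n-m)(N-n)$ of the last.

By \eqref{Tuples} and \eqref{Denominator}, $\chi_{\Pi'}(h)$ equals the right-hand side of \eqref{FormulaU}. Near a regular point, the $h_a$ are distinct and this expression is continuous. So Proposition \ref{PropHC} gives \eqref{FormulaU}.

Finally, the cosets $\eta\,\W(\G,\fh)_m$ in $\W(\G,\fh,m)$ correspond to the sets $\eta\{1,\dots,m\}$ allowed in \eqref{Wm}. There are $\binom{m_{\max}-m_{\min}}{m-m_{\min}}$ of them, and summing \eqref{FormulaU} over these cosets gives the last assertion.
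\end{proof}

\section{The dual pairs $(\OO(2n,\R),\Sp(2m,\R))$ and $(\U(n,\mathbb{H}),\OO^*(m,\mathbb{H}))$, $n\leq m$}\label{SecEven}

\noindent In this section and the next, $m$ is the rank of $\G'$. We use Section \ref{SecRes} with $p=q=m$, so that $\delta=m-\rho_1$. Keeping the symbol of \cite{Mer1}, we set
\begin{equation}\label{Wbeta}
\W(\G,\fh,\beta)=\bigl\{\eta\in\W(\G,\fh):\ (\eta^{-1}\mu')_j>-\delta\ \text{ for all }j\bigr\}.
\end{equation}
This set contains the identity, because $\mu'_j+\delta\geq\rho_n+m-\rho_1=m-n+1$. Let $\tilde\fh\subseteq\fh'$ be the subspace of the first $n$ coordinates, and put
\[
\pr(h)=(h_1,\dots,h_n),\qquad\Delta'(h)=\prod_{\alpha>0,\ \alpha|_{\tilde\fh}\neq0}[h^\alpha],\qquad C=\frac{(-1)^{n(m+1)}}{(m-n)!},
\]
where $\alpha$ runs over roots of $\fg'$.

\begin{theo}\label{ThmEven}
Let $\G=\U(n,\mathbb{H})$, or let $\G=\OO(2n,\R)$ and $\nu_n>0$. For every $\eta\in\W(\G,\fh,\beta)$ and every regular $h\in\exp(\fh'_0)$,
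\begin{equation}\label{FormulaEven}
\Theta_{\Pi'}(h)=C\sum_{\sigma\in\W(\K',\fh')}\frac{\sgn(\eta)\pr(\sigma h)^{-\eta^{-1}\mu'}}{\Delta'(\sigma h)} .
\end{equation}
\end{theo}

\noindent Summing over $\eta$ gives \cite[Theorems~6.7 and~8.12]{Mer1}.

\begin{proof}
At a point of $\D$ where the $h_a$ are distinct, take $t=(h_1^{-1},\dots,h_m^{-1},h_1,\dots,h_m)$. The eigenvalues of $zh$ on $E$ are $z_j^{\pm1}h_a^{-1}$, so $\Omega(z,h)=(-1)^{nm}F(z_1)\cdots F(z_n)$. Lemma \ref{LemMolien} and Proposition \ref{PropRes}, with $\lambda=\eta^{-1}\mu'$ and $s=0$, give
\begin{equation}\label{TuplesEven}
\chi_\nu(h)=(-1)^{\frac{n(n-1)}{2}+n(m+1)}\sgn(\eta)\sum_{\mathbf a}\frac{h_{\mathbf a}^{-\lambda}\,\Delta(h_{\mathbf a})}{D_{m+a_1}\cdots D_{m+a_n}} .
\end{equation}
Here $\mathbf a$ runs over the $n$-tuples of distinct elements of $\{1,\dots,m\}$. They form one orbit of $\mathscr S_m$, with stabilizers of order $(m-n)!$. Since $D_{m+a}=[h_a^2]\prod_{b\neq a}[h_a/h_b][h_ah_b]$, counting pairs as in \eqref{Denominator} gives
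\begin{equation}\label{DenominatorEven}
D_{m+1}\cdots D_{m+n}=(-1)^{\frac{n(n-1)}{2}}\,\Delta(\pr(h))\,\Delta'(h).
\end{equation}
The factors $[h_a^2]$ belong to $\Delta$ if $\G=\U(n,\mathbb{H})$, and to $\Delta'$ if $\G=\OO(2n,\R)$. Thus $\chi_\nu$ is the right-hand side of \eqref{FormulaEven}.

Moreover $\chi_\nu=\chi_{\Pi'}$. For $\OO(2n,\R)$ this is Frobenius reciprocity, since $\pi$ is induced from $\pi^0$ when $\nu_n>0$. We conclude by Proposition \ref{PropHC}.
\end{proof}

\begin{rema}\label{RemEven}
Let $\G=\OO(2n,\R)$ and $\nu_n=0$. Let $\Pi''$ be the lift of $\Pi\otimes\det$, or $0$ if there is none. The right-hand side of \eqref{FormulaEven} is still $\chi_\nu$, which is now $\chi_{\Pi'}+\chi_{\Pi''}$. The two terms can be separated as follows.

Let $g\in\G$ have eigenvalues $z_1^{\pm1},\dots,z_{n-1}^{\pm1},1,-1$. By \cite[Chapter~VII]{Weyl}, the irreducible characters with $\nu_n>0$ vanish at $g$, while the two with a given highest weight $(\nu_1,\dots,\nu_{n-1},0)$ take the values $\pm\tr\tau(z_1,\dots,z_{n-1})$. Here $\tau$ is the representation of $\U(n-1,\mathbb{H})$ of highest weight $(\nu_1,\dots,\nu_{n-1})$. On the other hand, $\xi(h)\sum_d\tr\Sym^d(gh)$ is $\prod_a[h_a^2]^{-1}$ times the function $\Omega$ of the pair $(\U(n-1,\mathbb{H}),\OO^*(m,\mathbb{H}))$. Comparing the coefficients of $\tr\tau$, we find
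\[
\chi_{\Pi'}-\chi_{\Pi''}=\pm\,\chi_{\tau'}\prod_{a=1}^m[h_a^2]^{-1},
\]
with the sign attached to $\pi$, and with $\chi_{\tau'}$ given by \eqref{FormulaEven} for that pair ($\chi_{\tau'}=1$ if $n=1$). By Proposition \ref{PropHC}, $\Theta_{\Pi'}$ is the half-sum of the two expressions.
\end{rema}

\section{The dual pair $(\G=\OO(2n+1,\R),\G'=\Sp(2m,\R))$, $n\leq m$}\label{SecOdd}

\noindent We keep the notation of Section \ref{SecEven}. For $\varepsilon=\pm1$, put
\[
S_\varepsilon(h)=\frac12\left(\prod_{b=n+1}^m\frac{1}{h_b^{1/2}-h_b^{-1/2}}+\varepsilon\prod_{b=n+1}^m\frac{1}{h_b^{1/2}+h_b^{-1/2}}\right).
\]

\begin{theo}\label{ThmOdd}
Let $\eta\in\W(\G,\fh,\beta)$, $\lambda=\eta^{-1}\mu'$ and $\varepsilon=\pi(-1)\,(-1)^{\sum_j(\lambda_j-\rho_j)}$. For every regular $h\in\exp(\fh'_0)$,
\begin{equation}\label{FormulaOdd}
\Theta_{\Pi'}(h)=C\sum_{\sigma\in\W(\K',\fh')}\frac{\sgn(\eta)\pr(\sigma h)^{-\eta^{-1}\mu'}}{\Delta'(\sigma h)}\,S_\varepsilon(\sigma h).
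\end{equation}
If $m=n$, then $S_\varepsilon=1$.
\end{theo}

\begin{proof}
The computation of $\chi_\nu$ in the previous proof changes in two places. The additional eigenvalues $h_a^{-1}$ on $E$ multiply $\Omega$, and hence the right-hand side of \eqref{TuplesEven}, by $\prod_{a\leq m}[h_a]^{-1}$. Because of the short roots of $\G$, the left-hand side of \eqref{DenominatorEven} must be multiplied by $\prod_{a\leq n}[h_a]$. The term $\sigma=1$ therefore acquires the factor $\prod_{b>n}[h_b]^{-1}$. Dividing by $\xi(h)=\prod_ah_a^{-n-1/2}$, we get
\[
f(h):=\frac{\chi_\nu(h)}{\xi(h)}=C\sgn(\eta)\sum_{\sigma}\frac{Q(\sigma h)}{\prod_{b>n}(1-h_{\sigma(b)}^{-1})},\qquad Q(h)=\frac{\prod_{j\leq n}h_j^{\,n+\frac12-\lambda_j}\prod_{b>n}h_b^{\,n}}{\Delta'(h)} .
\]
Now $f$ is a power series in the $h_a^{-1}$, whose part of degree $d$ comes from $\Sym^d(E)$. We have $\G=\G^0\times\{\pm1\}$, and $-1$ acts on $\Sym^d(E)$ by $(-1)^d$. Hence
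\[
\chi_{\Pi'}(h)=\tfrac12\,\xi(h)\bigl(f(h)+\pi(-1)f(-h)\bigr).
\]
The denominator $\Delta'$ is a product of $\frac{n(n+1)}2+n(m-n)$ odd Laurent polynomials, of the form $h_a-h_a^{-1}$ or $h_a+h_a^{-1}-h_b-h_b^{-1}$. Since $n+\frac12-\lambda_j=j-(\lambda_j-\rho_j)$, it follows that $\pi(-1)Q(-h)=\varepsilon Q(h)$. So $\chi_{\Pi'}$ is the right-hand side of \eqref{FormulaOdd}, and Proposition \ref{PropHC} applies. If $m=n$, then $S_\varepsilon=\frac12(1+\varepsilon)$, and this is not $0$ because $\chi_{\Pi'}\neq0$.
\end{proof}

\appendix

\section{Comments on the original statements}

\subsection{The sets of summation}

In \cite{Mer1}, the sets \eqref{Wm} and \eqref{Wbeta} are described by means of a moment map $\tau$. For the unitary pair, $\tau(\fh_{1,m})$ is the orthant $\{y_1,\dots,y_m\geq0\geq y_{m+1},\dots,y_n\}$. (The change of sign after $y_m$ is omitted in the displayed formula for $\tau$, but it is used in the proof of \cite[Proposition~5.10]{Mer1}.) The condition on $\eta$ is that $\eta\tau(\fh_{1,m})$ contain $\bigcap_{m'=m_{\min}}^{m_{\max}}\tau(\fh_{1,m'})$. This intersection is the face on which $y_j=0$ for $m_{\min}<j\leq m_{\max}$, so the condition is \eqref{Wm}.

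For the other pairs, $\tau(\fh_1)$ is an orthant with all coordinates of the same sign. The condition is that $\eta\tau(\fh_1)$ contain the face spanned by the coordinates $k$ with $\mu'_k\geq\delta$. It says that $\eta^{-1}$ does not change the sign of these $\mu'_k$, which is \eqref{Wbeta}.

The statements of \cite[Propositions~7.5 and~8.11]{Mer1} show the threshold $m-n+\frac32$ in place of $\delta$. This is a misprint: the criterion $a_k\geq1$ used in their proofs gives $m-n+\frac12$ and $m-n$, which are our values. For example, with $\G=\U(1,\mathbb{H})$, $m=2$ and $\nu=0$, the printed threshold would admit $\eta=-1$, and the double sum would be proportional to $(1+h_1h_2)\Theta_{\Pi'}(h)$.

\subsection{The orthogonal groups}

The introduction of \cite{Mer1} excludes some representations of the even orthogonal group by a support condition on the character. We read it as the condition that $\Theta_\Pi$ vanish outside the preimage of $\SO(2n,\R)$, that is, $\nu_n>0$. Remark \ref{RemEven} shows that some such hypothesis is needed, and gives the character in the excluded cases.

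For $\G=\OO(2n+1,\R)$, the formula of \cite[Theorem~7.6]{Mer1} is the sum over $\eta$ of \eqref{FormulaOdd} without the factor $S_\varepsilon$. Theorem \ref{ThmOdd} proves it for $m=n$. For $m>n$ the factor cannot be omitted in general. Take $n=1$ and $m=2$, and add $2\pi i$ to both $\log h_1$ and $\log h_2$. This does not change $\xi(h)=(h_1h_2)^{-3/2}$, so it does not change the point of $\tilde\HH'$. But it changes the sign of every term $\pr(\sigma h)^{-\eta^{-1}\mu'}/\Delta'(\sigma h)$, because $\mu'\in\frac12+\Z$. A sum of such terms therefore cannot be a non-zero multiple of $\Theta_{\Pi'}$.

\begin{thebibliography}{99}

\bibitem{BHH} A. Barringer, H.-C. Herbig, D. Herden, S. Khalid, C. Seaton and L. Walker, \emph{Multigraded Hilbert series of invariants, covariants, and symplectic quotients for some rank $1$ Lie groups}, arXiv:2201.10414.

\bibitem{CFZ} J. B. Conrey, D. W. Farmer and M. R. Zirnbauer, \emph{Howe pairs, supersymmetry, and ratios of random characteristic polynomials for the unitary groups $\U_N$}, arXiv:math-ph/0511024.

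\bibitem{Enr} T. J. Enright, \emph{Analogues of Kostant's $\mathfrak u$-cohomology formulas for unitary highest weight modules}, J. Reine Angew. Math. \textbf{392} (1988), 27--36.

\bibitem{GKMP} M. Gorelik, V. G. Kac, P. M\"oseneder Frajria and P. Papi, \emph{Denominator identities for finite-dimensional Lie superalgebras and Howe duality for compact dual pairs}, arXiv:1102.3785.

\bibitem{HC} Harish-Chandra, \emph{The characters of semisimple Lie groups}, Trans. Amer. Math. Soc. \textbf{83} (1956), 98--163.

\bibitem{Howe} R. Howe, \emph{Transcending classical invariant theory}, J. Amer. Math. Soc. \textbf{2} (1989), 535--552.

\bibitem{KV} M. Kashiwara and M. Vergne, \emph{On the Segal--Shale--Weil representations and harmonic polynomials}, Invent. Math. \textbf{44} (1978), 1--47.

\bibitem{MPP} M. McKee, A. Pasquale and T. Przebinda, \emph{Symmetry breaking operators for dual pairs with one member compact}, J. Math. Sci. Univ. Tokyo \textbf{32} (2025), 257--400.

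\bibitem{Mer1} A. Merino, \emph{Characters of some unitary highest weight representations via the theta correspondence}, arXiv:1901.07740, version of January 2019.

\bibitem{Mer2} A. Merino, \emph{Transfer of characters in the theta correspondence with one compact member}, J. Lie Theory \textbf{30} (2020), 997--1026.

\bibitem{Weyl} H. Weyl, \emph{The Classical Groups. Their Invariants and Representations}, Princeton University Press, 1939.

\end{thebibliography}

\end{document}
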